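# Frozen Lattices and Unbinding Thresholds in the Vector Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Vector Complex Ginzburg-Landau equation has stable frozen states of vectorial defects, and that they are destroyed by defect unbinding as the coupling grows. For large linear dispersion we construct, in periodic boxes, lattices with arbitrarily many such defects. They are stable at weak coupling, and their cores split above a threshold whose limiting value is found in closed form. In a single cell with no-flux walls we obtain the thresholds of both argument and director defects, for any nonlinear dispersion. Argument defects unbind first.

## 1 Introduction

Oscillatory media far from equilibrium are often organized by their topological defects [1]. When the oscillating field is a vector, each component has defects of its own, and the state of the medium depends on whether those of different components stay together. In general no energy decides this question, and it has been studied mostly by simulation.

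The standard model is the Vector Complex Ginzburg-Landau (VCGL) equation [2,3],

$$
\partial_tA_\pm=A_\pm+(1+i\alpha)\nabla^2A_\pm-(1+i\beta)\left(|A_\pm|^2+\gamma|A_\mp|^2\right)A_\pm . \tag{1}
$$

In a wide-aperture laser, $A_\pm$ are the amplitudes of the two circular polarizations. The real parameters $\alpha$ and $\beta$ are the linear and nonlinear dispersions, and $0\le\gamma<1$ is the coupling. We use the terminology of [4,5]. A zero of only one component is a *mixed* defect, and a common zero is a *vectorial* defect. The latter is of *argument* or *director* type according to whether the two winding numbers are equal or opposite. A solution is *frozen* if $|A_\pm|$ do not depend on time.

Hoyuelos, Hernández-García, Colet and San Miguel [5] found numerically a frozen phase dominated by vectorial defects, which gives way to a gas of mixed defects as $\gamma$ increases. Later work [6,7] distinguished two mechanisms: an instability of the emitted waves, and the splitting of the core. Both were seen to destroy argument defects before director defects. The first was interpreted through plane-wave stability. For core splitting at finite $\gamma$, Ref. [7] reports that no theory was available.

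Aranson and Pismen [8] treated the core to first order in $\gamma$, using a numerically computed adjoint mode. They found binding for $|\alpha-\beta|/|1+\alpha\beta|\gtrsim0.52$, but a first-order calculation gives no threshold in $\gamma$. The rigorous results known to us concern $\alpha=\beta=0$, where positive coupling splits the symmetric vortex in a large disc [9,10].

Here we prove both the binding and the unbinding for Eq. (1) at large $\alpha$, with no expansion in $\gamma$. To our knowledge this is the first proof of the transition, and these are the first closed formulas for a positive core-splitting threshold.

We use the principle that only resonant interactions survive at large dispersion [11,12], in a spectral form that gives stability for all times. Our lattices are oblique, detuned relatives of the alternating rolls of [13]. Our single-cell states are analogues of the doughnut modes of a few-mode laser model [14].

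Sections 2 and 3 treat periodic boxes, and Section 4 a single cell. The reduction to resonant modes is justified in Appendix A. Appendix B covers a nearly square periodic box.

## 2 Frozen lattices of vectorial defects

Fix an integer $N\ge1$, an irrational $c\in(-1,1)$, an angle $\theta\in(0,\pi/2)$ and a number $\mu$ such that

$$
-\frac45<C:=\cos2\theta<-\frac12,\qquad 0<\mu<\frac{1-2\cos\theta}{4-2\cos\theta}. \tag{2}
$$

Put

$$
\sigma=1-\mu,\qquad p=\frac{4\sigma}{7+2C},\qquad \delta=\frac p2\sin2\theta .
$$

Choose wave vectors with

$$
|\mathbf k_1|^2=\mu-\delta/\alpha,\qquad |\mathbf k_2|^2=\mu+\delta/\alpha,\qquad \mathbf k_1\cdot\mathbf k_2=c\mu ,
$$

and let $X=\mathbf k_1\cdot\mathbf x$, $Y=\mathbf k_2\cdot\mathbf x$. The box is the parallelogram $0\le X,Y<2\pi N$, with periodic boundary conditions.

We call a frozen solution *stable* if every solution starting close to it in the Sobolev space $H^3$ stays close and converges exponentially to a copy of it. The copy may be translated, and its two components may be shifted in phase. No symmetry is imposed on the perturbations. In particular, the two zeros of a slightly split defect recombine.

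**Theorem 1.** *Let*

$$
\gamma_c=-\frac{1+2C}{7+2C}. \tag{3}
$$

*For each $\eta>0$ there is $\varepsilon_0>0$ such that, for $\alpha>1/\varepsilon_0$ and $|\beta|<\varepsilon_0$, Eq. (1) has frozen solutions*

$$
A_+=A_-=(1+\gamma)^{-1/2}\,U(\mathbf x)\,e^{-i(\alpha\mu+\omega)t},\qquad 0\le\gamma<1,
$$

*with exactly $4N^2$ defects, all vectorial and of argument type. Moreover:*

*(i) For $0<\gamma\le\gamma_c-\eta$ the solution is stable.*

*(ii) For $\gamma_c+\eta\le\gamma<1$ it is unstable. The unstable subspace of its linearization contains perturbations that split every vectorial defect into two mixed defects.*

The theorem includes small $\beta\ge0$, for which $1+\alpha\beta>0$ as in [5]. Its proof occupies this section and the next.

### The resonant reduction

Write $A_\pm=e^{-i(\alpha\mu+\omega_\pm)t}B_\pm$. On the modes $e^{i(mX+nY)}$, with $m,n\in\mathbb Z/N$, define

$$
D=m^2+n^2+2cmn,\qquad D'=n^2-m^2 .
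$$

With $\varepsilon=1/\alpha$, Eq. (1) becomes

$$
\begin{aligned}
\partial_tB&=-i\alpha\mu(D-1)B+F(B),\\
F(B)_\pm&=\left[1+i\omega_\pm-\mu D-(i+\varepsilon)\delta D'\right]B_\pm-(1+i\beta)\left(|B_\pm|^2+\gamma|B_\mp|^2\right)B_\pm .
\end{aligned} \tag{4}
$$

We call the modes with $D=1$ the *shell*. Since $c$ is irrational, the shell is spanned by $\cos X,\ \sin X,\ \cos Y,\ \sin Y$.

Appendix A proves two facts for large $\alpha$. First, nondegenerate equilibria of $F$ projected on the shell continue to solutions of (4). Second, their stability is decided by finite *resonant blocks* of the linearization of $F$. A block keeps the coupling between modes $k,k'$ of a perturbation $w$ when $D(k)=D(k')$. It keeps the coupling between $w_k$ and $\overline{w_{k'}}$ when $D(k)+D(k')=2$.

Setting $B_\pm=(1+\gamma)^{-1/2}U$ reduces (4) to the scalar equation. At $\varepsilon=\beta=\omega=0$ we take

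$$
U_0=\sqrt p\,\left(\cos X+e^{i\theta}\cos Y\right).
$$

With $E=e^{2iθ}$,

$$
\begin{aligned}
|U_0|^2&=p\left(\cos^2X+\cos^2Y+2\cos\theta\cos X\cos Y\right),\\
U_0^2&=p\left(\cos^2X+E\cos^2Y+2e^{i\theta}\cos X\cos Y\right).
\end{aligned} \tag{5}
$$

The projected equation consists of $\sigma+i\delta=\frac p4(7+2E)$ and its conjugate. It holds by our choice of $p$ and $\delta$.

Now perturb as $B_\pm=(1+\gamma)^{-1/2}(U+v\pm w)$. The linearized equations decouple into $\partial_tv=L_1v$ and $\partial_tw=L_\kappa w$, where

$$
\kappa=\frac{1-\gamma}{1+\gamma}.
$$

At $\varepsilon=\beta=0$, the part of $L_\kappa$ coming from $F$ is

$$
K^0w=(1-\mu D-i\delta D')w-(1+\kappa)|U_0|^2w-\kappa U_0^2\,\bar w . \tag{6}
$$

The value $\gamma_c$ corresponds to $\kappa_c=(4+2C)/3>4/5$. In the rest of this section $\kappa_c\le\kappa\le1$, so that

$$
(1+\kappa)p\ge\tfrac43\sigma. \tag{7}
$$

### Modes outside the shell

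Put $a=m+n$ and $b=m-n$. Then $D=\frac12[(1+c)a^2+(1-c)b^2]$, and the harmonics in (5) have $a,b\in\{0,\pm2\}$. Since $a,b$ are rational and $c$ is not, each resonance condition splits into two.

The term $U_0^2\bar w$ is resonant only if $a^2+a'^2=b^2+b'^2=2$, with $a+a'$ and $b+b'$ in $\{0,\pm2\}$. This forces $a^2=b^2=1$, so the term acts only on the shell.

The term $|U_0|^2w$ is resonant only if $a'^2=a^2$ and $b'^2=b^2$. It can therefore reverse $a$ when $a=\pm1$, or reverse $b$ when $b=\pm1$. Off the shell at most one of these is possible. Each mode then has at most one partner, linked through the Fourier coefficient $\frac p2\cos\theta$ of $|U_0|^2$.

The mean of $|U_0|^2$ is $p$, and $i\delta D'$ is skew-adjoint. Hence all eigenvalues of these blocks satisfy

$$
\operatorname{Re}\lambda\le1-(1+\kappa)p\left(1-\tfrac12\cos\theta\right)\le1-\tfrac\sigma3(4-2\cos\theta)<0,
$$

by (7) and (2).

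### Even modes in the shell

On the shell we measure rates in units of $p/4$. For $w=\xi\cos X+e^{i\theta}\zeta\cos Y$, projecting (6) gives

$$
\dot\xi=(7+2E)\xi-(1+\kappa)\left[5\xi+2(1+E)\zeta\right]-\kappa\left[(3+2E)\bar\xi+4\bar\zeta\right]. \tag{8}
$$

The equation for $\zeta$ follows by exchanging $\xi\leftrightarrow\zeta$ and $E\leftrightarrow\bar E$. The two real planes $\zeta=\mp\bar\xi$ are therefore invariant, and on them

$$
\dot\xi=(2-\kappa+2E)(\xi+\bar\xi),\qquad
\dot\xi=(2-9\kappa+2E)\xi-\left[2+5\kappa+(2+4\kappa)E\right]\bar\xi ,
$$

respectively. A real-linear map $\xi\mapsto M_1\xi+M_2\bar\xi$ has trace $2\operatorname{Re}M_1$ and determinant $|M_1|^2-|M_2|^2$.

The first plane thus has the eigenvalue $0$, belonging to the phase mode $iU_0$, and the eigenvalue

$$
2(2-\kappa+2C)\le\tfrac43(1+2C)<0 .
$$

The second plane has negative trace and determinant

$$
8\kappa\left[5\kappa(1-C)-9(1+C)\right]>8\kappa\left(6-\tfrac92\right)>0 .
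$$

So all even shell modes other than the phase mode decay.

In particular, at $\kappa=1$ we can apply Lemma A1 to the scalar equation, in the class of functions even under $\mathbf x\to-\mathbf x$. It gives $U$ and $\omega$, independent of $\gamma$, with $U\to U_0$ in $H^3\subset C^1$ as $(\varepsilon,\beta)\to0$.

The zeros of $U_0$ are the $4N^2$ points where $\cos X=\cos Y=0$. They are nondegenerate because $\sin\theta\ne0$. Hence $U$ has exactly $4N^2$ zeros, of charge $\pm1$, and they are argument defects because $A_+=A_-$.

## 3 The unbinding transition

The remaining modes are $\sin X$ and $\sin Y$, which do not vanish at the cores. For $w=z\sin X$, Eq. (6) gives

$$
\dot z=(4-3\kappa+2E)\,z-\kappa(1+2E)\,\bar z . \tag{9}
$$

For $w=e^{i\theta}z\sin Y$ the same equation holds with $\bar E$ in place of $E$. In both cases

$$
\operatorname{tr}=6(\kappa_c-\kappa),\qquad
\det=4(1-\kappa)\left[5+4C-\kappa(1-C)\right]. \tag{10}
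$$

Since $C>-4/5$, the determinant is positive for $0\le\kappa<1$. These modes therefore decay for $0<\gamma<\gamma_c$ and grow for $\gamma>\gamma_c$. At $\gamma_c$ the eigenvalues are imaginary and nonzero, so the unbinding is oscillatory. At $\kappa=1$ they are $2(1+2C)<0$ and $0$, the latter being a translation mode.

### Stability below the threshold

Let $\gamma$ lie in a compact subset of $(0,\gamma_c)$. All eigenvalues of the resonant blocks of $L_1\oplus L_\kappa$ have negative real part, except for four zeros. These match the two phase symmetries and the two translations of Eq. (1). The criterion at the end of Appendix A gives stability for small $(\varepsilon,\beta)$.

To obtain (i), we must also control the two eigenvalues of the blocks (9) that tend to zero as $\gamma\to0$. Since $U$ is even, $L_\kappa$ preserves odd functions. Let $P(\kappa)$ be its spectral projector on odd functions for a small circle around $0$, with $\kappa$ in a small complex disc around $1$. By Lemma A2 it has rank two and is analytic in $\kappa$.

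The range of $P(1)$ is spanned by $\partial_XU$ and $\partial_YU$, so $L_1P(1)=0$. Therefore

$$
T(\kappa)=\frac{L_\kappa P(\kappa)}{1-\kappa}
$$

is analytic on the disc. By Lemma A2 and the maximum principle, it converges uniformly there as $(\varepsilon,\beta)\to0$. By (10), the limit of $T(1)$ has the double eigenvalue

$$
\frac{2(4+5C)}{1+2C}<0 .
$$

Thus the two small eigenvalues of $L_\kappa$ have negative real part on an interval $0<\gamma\le\gamma_1$, with $\gamma_1$ independent of small $(\varepsilon,\beta)$. Lemma A2 controls all other eigenvalues uniformly down to $\gamma=0$. This proves (i).

### Splitting above the threshold

For $\gamma_c+\eta\le\gamma\le1$, both eigenvalues of (9) have positive real part. By Lemma A2, the unstable subspace of $L_\kappa$ contains a function $w$ that tends to $\sin X$ in $H^3$. So $w$ is nonzero at every zero of $U$.

For small real $s$, each zero of $U\pm sw$ is displaced by $\mp s(\nabla U)^{-1}w+O(s^2)$, where $\nabla U$ is the real Jacobian. The zeros of $A_+$ and $A_-$ move in opposite directions. This proves (ii). ∎

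### The role of the detuning

The threshold can be written in terms of the detuning $d=\delta/\sigma=2\sin2\theta/(7+2C)$ of the box. Eliminating $C$ with (3) gives $12d^2=(1-5\gamma_c)(1+3\gamma_c)$, that is,

$$
\gamma_c=\frac{2\sqrt{4-45d^2}-1}{15},\qquad \frac29<d<\frac1{\sqrt{12}} . \tag{11}
$$

It is independent of $N$ and $c$, and takes every value in $(0,1/9)$.

The bound $C>-4/5$ is sharp. For $-1\le C<-4/5$ the lattice still exists, but the determinant in (10) is negative at weak coupling, so the cores split there. This range includes the undetuned box, $\delta=0$, whose shell dynamics at $\beta=0$ is a gradient flow. The binding in Theorem 1 is thus a nonvariational effect, obtained without walls or pinning.

## 4 Argument and director defects in a single cell

Both types of vectorial defect can be treated, for every $\beta$, in a square with no-flux walls. This is an idealization of one domain of the frozen phase.

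**Theorem 2.** *Let the square have side $\ell>\pi\sqrt6$, let $\mu=\pi^2/\ell^2$, and let $\beta$ be any real number. Put*

$$
\gamma_{\rm arg}=\frac{1-6\mu}{3+2\mu},\qquad \gamma_{\rm dir}=\frac{1-6\mu}{1+4\mu}. \tag{12}
$$

*Fix $\eta>0$. For all sufficiently large $\alpha$ and all $0\le\gamma\le1-\eta$, Eq. (1) has two frozen solutions with a single defect at the center, one of argument type and one of director type. Each is stable when $\gamma$ is at least $\eta$ below its threshold (12). When $\gamma$ is at least $\eta$ above it, the solution is unstable, and its unstable subspace contains a perturbation that splits the core.*

Thus $\gamma_{\rm arg}<\gamma_{\rm dir}$, which is the order seen in simulations [6,7]. For large cells the thresholds tend to $1/3$ and $1$.

*Proof.* Let $X=\pi x/\ell$ and $Y=\pi y/\ell$. Eq. (4) holds with $\delta=0$, and with $D=m^2+n^2$ on the modes $\cos mX\cos nY$. The shell is spanned by $\cos X$ and $\cos Y$. Put

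$$
u_+=\cos X+i\cos Y,\qquad \rho=|u_+|^2 ,
$$

and take $u_-=u_+$ for the argument defect, or $u_-=\bar u_+$ for the director defect.

On the shell, multiplication by $\rho$ projects to multiplication by $5/4$. Hence $B_\pm=\sqrt{p/(1+\gamma)}\,u_\pm$ solves the projected equation, where now $p=4\sigma/5$, $\sigma=1-\mu$ and $\omega_\pm=\beta\sigma$. The linearization of $F$ is

$$
K^0w=-\mu(D-1)w-(1+i\beta)p\,Hw ,
$$

$$
(Hw)_\pm=\left(\rho-\tfrac54\right)w_\pm+\frac{2(r_\pm+\gamma r_\mp)}{1+\gamma}\,u_\pm,\qquad r_\pm=\operatorname{Re}(\bar u_\pm w_\pm).
$$

The operator $H$ is symmetric for the real inner product. Below, $\langle\cdot\rangle$ denotes the mean over the cell.

*The shell.* Let $H_0$ be the projection of $H$ on the shell. Then

$$
(w,H_0w)=\frac{2}{1+\gamma}\left\langle r_+^2+r_-^2+2\gamma r_+r_-\right\rangle\ge0 .
$$

Equality requires $r_\pm=0$, which means $w_\pm\in i\mathbb R\,u_\pm$. Along $\dot w=-(1+i\beta)pH_0w$, the quadratic form has derivative $-2p\|H_0w\|^2$. So this block has two semisimple zero eigenvalues, the phase modes, and all its other eigenvalues have negative real part.

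Lemma A1 now gives the frozen solutions, in the class of functions odd about the center. Both components vanish at the center. By $C^1$ convergence they have no other zeros, and they have the charges of $u_\pm$.

*The modes with $D=0$ and $D=2$.* These are $1$ and $\varphi=2\cos X\cos Y$, and they resonate with each other. The relevant means are

$$
\langle\rho\rangle=1,\quad \langle\rho\varphi^2\rangle=\tfrac32,\quad \langle u_+^2\varphi\rangle=i,\quad
\langle u_+^2\rangle=\langle u_+^2\varphi^2\rangle=\langle\rho\varphi\rangle=0 .
$$

For the argument defect, the combinations $w_-=w_+$ and $w_-=-w_+$ decouple. For the director defect, the three vanishing means show that $w_+$ and $w_-$ decouple. In each case $H$ acts in this block as

$$
w\mapsto\left[(1+\chi)\rho-\tfrac54\right]w+\chi\,u_\pm^2\bar w ,
$$

where $\chi=1$ or $\kappa$ for the argument defect, and $\chi=1/(1+\gamma)$ for the director defect.

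Write $w=\xi+\zeta\varphi$ and $J=\operatorname{diag}(1,-1)$. The vector $(\xi,\bar\zeta)$ evolves with the matrix

$$
-i\beta\mu-p(1+i\beta J)M,\qquad
M=\begin{pmatrix}\chi-\tau& i\chi\\-i\chi&\frac32\chi+\tau\end{pmatrix},\qquad
\tau=\frac14+\frac\mu p=\frac{1+4\mu}{4(1-\mu)} . \tag{13}
$$

For $u_-=\bar u_+$ the off-diagonal signs of $M$ are reversed, which does not affect what follows.

The matrix $Z=-(1+i\beta J)M$ satisfies $MZ+Z^\dagger M=-2M^2$. If $M$ is invertible, the inertia theorem [15] says that $Z$ has no imaginary eigenvalues, and has as many in the right half-plane as $M$ has negative eigenvalues. Now $M_{22}>0$ and

$$
\det M=\tfrac12(\chi-2\tau)(\chi+\tau).
$$

So the block is damped for $\chi>2\tau$ and has a growing mode for $\chi<2\tau$, whatever the value of $\beta$. The condition $1>2\tau$ is $\mu<1/6$. The equations $\kappa=2\tau$ and $1/(1+\gamma)=2\tau$ give (12).

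The growing mode has $\xi\ne0$, because the off-diagonal entries in (13) are nonzero. It therefore does not vanish at the center. For the argument defect it has $w_-=-w_+$, and for the director defect we may take $w_-=0$. By Lemma A2, the unstable subspace contains a perturbation close to it, and this separates the two zeros.

*The modes with $D\ge4$.* These do not resonate with $\bar w$. It suffices to show that

$$
\begin{pmatrix}(2+\gamma)\rho-\frac54(1+\gamma)&\gamma u_+\bar u_-\\ \gamma\bar u_+u_-&(2+\gamma)\rho-\frac54(1+\gamma)\end{pmatrix}
$$

is positive when projected on each such eigenspace of $D$.

There $\cos2X$ acts diagonally, with entry $1/2$ if $m=1$ and $0$ otherwise, and similarly for $\cos 2Y$. So $\rho$ acts as $1+g$, with $g\ge0$ diagonal, and $\operatorname{Re}u_+^2$ acts as a diagonal $g'$ with $|g'|\le g$. The function $\operatorname{Im}u_+^2=\varphi$ links only the pairs $(m,m+1)$ and $(m+1,m)$, with entry $1/2$.

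For the argument defect, $u_+\bar u_-=\rho$, and the matrix is at least $(3-5\gamma)/4$. For the director defect, $u_+\bar u_-=u_+^2$, and it is at least $3(1-\gamma)/4$. Both bounds are positive below the respective thresholds. The criterion of Appendix A completes the proof. ∎

## 5 Conclusions

The binding of vectorial defects at weak coupling, and their unbinding at stronger coupling, hold rigorously for the VCGL equation at large dispersion. In periodic boxes they occur for lattices with arbitrarily many defects, at the threshold (11). In a single cell, the thresholds (12) show that argument defects split before director defects.

The proofs do not quantify how large $\alpha$ must be, and the required value depends on the box. They do not reach the values $\alpha=0.2$, $\beta=2$ of [5], and our cores are as wide as their cells rather than surrounded by developed spirals. Theorem 1 covers argument defects at small $\beta$, while in Theorem 2 the walls contribute to the binding. We have not treated the long-time dynamics of the gas that may follow the splitting.

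## Appendix A: Reduction to Resonant Blocks

Write (4) as $\partial_tB=-\alpha GB+F(B)$, with $G=i\mu(D-1)$. No-flux solutions are identified with their even periodic extensions. Let $\Pi$ project on the shell, and let $Q=1-\Pi$.

The map $F:H^3\to H^1$ is smooth in $B$ and in all parameters, including at $\varepsilon=0$. Since $D$ is a positive definite quadratic form on a lattice, $G$ has discrete spectrum with finite multiplicities, and $G^{-1}Q:H^1\to H^3$ is bounded.

**Lemma A1.** *Let $B^0$ lie in the shell and solve $\Pi F(B^0)=0$ at $\varepsilon=0$. Suppose that, within a symmetry class preserved by (4), zero is a semisimple eigenvalue of $\Pi F'(B^0)\Pi$ whose eigenspace consists of phase rotations. Then $B^0$ and its frequencies continue smoothly, in $H^3$ and within that class, to equilibria of (4) for small $\varepsilon$ and nearby parameters. The same holds for the scalar equation.*

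*Proof.* The stationary equation is equivalent to

$$
\Pi F(B)=0,\qquad QB=\varepsilon\,G^{-1}QF(B).
$$

Add the phase conditions $(iB^0_\pm,B_\pm)=0$, and treat $\omega_\pm$ as unknowns. At $\varepsilon=0$ the derivative is block triangular. One diagonal block is the identity on $QB$. The other is $\Pi F'(B^0)\Pi$ bordered by the phase modes, which is invertible by semisimplicity. The implicit function theorem applies. ∎

The linearization at such an equilibrium is $L=-\alpha G+K$, with $K=F'(B)$. We complexify it by treating $w$ and $\bar w$ as independent, so that $G$ acts on them as $\pm i\mu(D-1)$.

Consider any sequence with $\alpha\to\infty$ along which the other parameters and the equilibria converge. Then $K\to K^0$ in norm from $H^3$ to $H^1$. Let $\Pi_\Omega$ project on the eigenspace $G=i\Omega$. The resonant blocks are the matrices

$$
K_\Omega=\Pi_\Omega K^0\Pi_\Omega .
$$

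**Lemma A2.** *(a) If $\lambda_j$ are eigenvalues of $L$ along the sequence, with $\operatorname{Re}\lambda_j\ge-1$, then for some $\Omega$ a subsequence of $\lambda_j+i\alpha_j\Omega$ converges to an eigenvalue of $K_\Omega$.*

*(b) For each $\Omega$,*

$$
(\lambda-i\alpha\Omega-L)^{-1}\to(\lambda-K_\Omega)^{-1}\Pi_\Omega
$$

*in norm from $H^1$ to $H^3$, uniformly on compact sets free of eigenvalues of $K_\Omega$. Hence the corresponding spectral projectors converge, and algebraic multiplicities are preserved. Part (b) also holds for $L_\kappa$ with complex $\kappa$.*

*Proof.* (a) Let $W$ be an eigenfunction of unit $L^2$ norm. The operators $G$ and $i\delta D'$ are skew-adjoint, and $B$ is uniformly bounded. The real part of $(W,LW)$ therefore gives

$$
\operatorname{Re}\lambda_j+\left(W,(\mu D+\varepsilon\delta D')W\right)\le\text{const}.
$$

So $W$ is bounded in $H^1$, and a subsequence converges in $L^2$ to some $W^0\ne0$. For each Fourier mode $k$, with $G$-eigenvalue $i\Omega_k$,

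$$
(\lambda_j+i\alpha_j\Omega_k)W_k=(KW)_k\to(K^0W^0)_k .
$$

Choose $k$ with $W^0_k\neq0$, and put $\Omega=\Omega_k$. Then $\lambda_j+i\alpha_j\Omega$ converges to some $\lambda^0$. If $\Omega_l\ne\Omega$, the factor multiplying $W_l$ diverges, so $W^0_l=0$. Thus $K_\Omega W^0=\lambda^0W^0$.

(b) Put $Q_\Omega=1-\Pi_\Omega$ and $R=(G-i\Omega)^{-1}Q_\Omega$, which is bounded from $H^1$ to $H^3$. The equation $(\lambda-i\alpha\Omega-L)W=f$ is equivalent to

$$
\Pi_\Omega(\lambda-K)W=\Pi_\Omega f,\qquad Q_\Omega W+\varepsilon R(\lambda-K)W=\varepsilon Rf .
$$

The left-hand sides define an operator on $H^3$ that converges in norm to $\Pi_\Omega(\lambda-K^0)+Q_\Omega$. This limit is block triangular, and it is invertible when $\lambda$ is not an eigenvalue of $K_\Omega$. A Neumann series gives the convergence of the resolvents. Contour integration gives that of the projectors. ∎

For fixed $\alpha$, Eq. (4) is semilinear parabolic and $L$ has compact resolvent. We use two standard results.

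- An eigenvalue with positive real part implies instability ([16], Theorem 5.1.3).
- Suppose an equilibrium lies on a smooth manifold of equilibria whose tangent space is the generalized kernel of $L$, and all other eigenvalues have negative real part. Then nearby solutions stay close and converge exponentially to a point of the manifold [16,17].

**Criterion.** Suppose all eigenvalues of all resonant blocks have negative real part, apart from zero eigenvalues of the shell block. Suppose also that the multiplicity of zero equals the dimension of the symmetry orbit. Then the frozen solution is stable for large $\alpha$.

Indeed, by (a), eigenvalues of $L$ with $\operatorname{Re}\lambda\ge0$ must tend to zero. By (b), the symmetry modes account for all eigenvalues near zero, so the second result above applies. Conversely, by (b), a growing mode of any block makes the solution unstable for large $\alpha$. Both conclusions are uniform on compact parameter sets, because Lemma A2 allows the parameters to vary along the sequence.

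## Appendix B: A Nearly Square Box

The irrationality of $c$ served only to list the resonances. We show that the conclusions of Theorem 1 also hold in a rectangle whose aspect ratio tends to one.

Take $C=-7/9$ and $\mu=1/20$. Then

$$
\cos\theta=\tfrac13,\qquad p=\tfrac{171}{245},\qquad \kappa_c=\tfrac{22}{27},\qquad \gamma_c=\tfrac5{49}.
$$

Let the sides satisfy $(2\pi/L_{x,y})^2=\mu/5\mp\delta/(3\alpha)$. Put $x'=2\pi x/L_x$, $y'=2\pi y/L_y$, and

$$
X=2x'+y',\qquad Y=x'+2y' .
$$

Eq. (4) holds with $D=(j^2+l^2)/5$ and $D'=(l^2-j^2)/3$ on the modes $e^{i(jx'+ly')}$. The function $U_0$ has twelve zeros.

The nonzero harmonics in (5) are $\pm(4,2)$, $\pm(2,4)$, $\pm(3,3)$ and $\pm(1,-1)$. They do not link the modes of $U_0$ to the additional shell modes $\pm(2,-1)$ and $\pm(1,-2)$. So $U_0$ still solves the projected equation, and (8) and (9) are unchanged. We bound the Hermitian parts of the other blocks for $\kappa\ge\kappa_c$, where $(1+\kappa)p\ge19/15$.

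The term $U_0^2\bar w$ links the pairs $\pm\{(1,1),(2,2)\}$ and $\pm\{(1,-1),(-2,2)\}$ with strength $\kappa p/2$. It also links each additional shell mode to its opposite, with strength $\kappa p/3$. These modes have no other links. The respective bounds are

$$
1-\tfrac25\mu-\left(1+\tfrac\kappa2\right)p<0,\qquad \sigma-\left(1+\tfrac{2\kappa}3\right)p<0 .
$$

The term $|U_0|^2w$ links modes on the lines $2j+l=\pm5$ and $j+2l=\pm5$ with strength $(1+\kappa)p/4$. It links modes on $j+l=\pm3$ and $j-l=\pm1$ with strength $(1+\kappa)p/6$.

Off the shell, only $\pm(5,-5)$, $\pm(8,-11)$ and $\pm(11,-8)$ lie on two of these lines, and none lies on three. They have $D\ge10$. For blocks with $D\ge10$, row sums give the bound $1-10\mu-19/30<0$.

In the remaining blocks each mode has at most one partner. On the first family of lines $D>1$, and the bound is $1-\mu D-19/20<0$. For all other modes it is at most $1-19/18<0$. The rest of the proof of Theorem 1 applies without change.
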